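\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\def\rcover{\textsc{RegularCover}}
\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\poly{{\rm poly}}
\def\Z{\mathbb{Z}}
\def\calC{{\cal C}} \def\calL{{\cal L}} \def\calM{{\cal M}} \def\calQ{{\cal Q}}
\def\bx{\mathbf{x}} \def\bz{\mathbf{z}}

\title{Testing Regular Graph Covers\\ in Classes with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ \emph{regularly covers} a graph $H$ when $H$ is the quotient of $G$ by a semiregular group of automorphisms. Fiala, Klav\'ik, Kratochv\'il and Nedela showed how to test this in time $2^{m/2}n^{O(1)}$, where $n$ is the size of $G$ and $m$ is the number of edges of $H$, provided that $G$ lies in a class satisfying four conditions modelled on planar graphs.

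We give an algorithm with running time $2^{O(m/\log m)}n^{O(1)}$ for \emph{every} class that excludes a minor. The degree of the polynomial is independent of the class. All classes satisfying the four conditions exclude a minor, so both the running time and the range of the earlier theorem are improved. Fixed-parameter tractability is new already for toroidal graphs and for graphs of bounded treewidth.

Under the Exponential Time Hypothesis the result is tight in two ways. The exponent $m/\log m$ cannot be lowered, even for threefold covers by graphs of bounded treewidth. Moreover, a class closed under topological minors admits an algorithm with running time $2^{o(m)}n^{O(1)}$ if and only if it excludes a minor.
\end{abstract}

\section{Introduction}

A \emph{covering} wraps a large graph around a small one in such a way that the two cannot be told apart from any single vertex. For example, a toroidal grid wraps around one vertex with two loops: horizontal edges go to one loop and vertical edges to the other. This covering comes from symmetries, because the small graph is obtained by identifying points that differ by a translation. Coverings of this kind are called \emph{regular}. They generalize Cayley graphs and are a basic tool for building large symmetric graphs from short descriptions~\cite{GT}. We are interested in recognizing them.

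\subsection{Complexity Aspects}

The decision problem is the following.

\begin{center}
\begin{tabular}{rp{10cm}}
{\bf Problem:\enspace}&\rcover\\
{\bf Input:\enspace}&Connected graphs $G$ and $H$.\\
{\bf Output:\enspace}&Is $H\cong G/\Gamma$ for some semiregular $\Gamma\le\Aut(G)$?
\end{tabular}
\end{center}

\noindent Throughout, $n=v(G)+e(G)$, $m=e(H)$ and $k=v(G)/v(H)$. The case $k=1$ is graph isomorphism and the case $v(H)=1$ amounts to recognizing Cayley graphs. It is therefore natural to restrict $G$ to a class $\calC$.

\heading{The Known Algorithm.}
Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{FKKN14} solve \rcover\ in time $2^{m/2}n^{O(1)}$ for each class $\calC$ with the following properties.
\begin{itemize}
\item[(P0)] Taking a subgraph, or replacing a component attached to a 2-cut by an edge, does not lead out of $\calC$.
\item[(P1)] Isomorphism of members of $\calC$ and of their regular quotients can be tested in polynomial time.
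\item[(P2)] The automorphism group of a 3-connected member of $\calC$ can be computed, and all its semiregular subgroups listed, in polynomial time.
\item[(P3)] For 3-connected regular quotients, isomorphism constrained by lists of colors can be tested in polynomial time.
\end{itemize}
They verify these properties for planar graphs, obtain polynomial time when $k$ is odd, and propose projective planar and toroidal graphs as the next targets. Their later version~\cite{FKKN16} streamlines the conditions and keeps the running time. The exponential factor comes from a matching problem which Folwarczn\'y and Knop~\cite{FK} proved to be NP-hard. The condition (P2) is restrictive. It fails for graphs of treewidth three, since $K_{3,3q}$ has exponentially many semiregular subgroups.

\heading{Relations to Symmetries of Minor-Free Graphs.}
Isomorphism testing is fixed-parameter tractable in the size of an excluded minor~\cite{LPPS}. Vertex-transitive graphs on surfaces and with excluded minors were studied by Babai~\cite{Babai91} and Thomassen~\cite{Thomassen}, and automorphism groups of arbitrary minor-free graphs by Grohe, Schweitzer and Wiebking~\cite{GSW}. Babai also announced that large vertex-transitive minor-free graphs are toroidal or ring-like; see~\cite{GSW} for the status of this statement. It guides Section~\ref{sec:groups}, but we prove what we need without it.

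\heading{Relations to Subgraph Isomorphism.}
Running times of the form $2^{\Theta(n/\log n)}$ were found by Bodlaender, Nederlof and van der Zanden~\cite{BNZ} for embedding problems in minor-free graphs. We borrow two of their ideas. After a separator is removed, there are few large pieces and few isomorphism types of small pieces. In the other direction, gadgets of logarithmic size suffice to encode names.

\subsection{Our Results}

Our main result replaces (P0) to (P3) by a single hypothesis and makes the dependence on $m$ subexponential.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that for every $t$, the problem \rcover\ for $K_t$-minor-free inputs $G$ can be solved deterministically in time $2^{O_t(m/\log m)}\cdot n^{c_0}$. If the answer is positive, a regular covering projection is found.
\end{theorem}

In particular, the theorem applies to graphs on any fixed surface, to graphs of bounded treewidth and to apex graphs. It also contains the main theorem of~\cite{FKKN14}, by the next observation.

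\begin{proposition}\label{prop:range}
Every class satisfying (P0) and (P2) excludes a minor.
\end{proposition}

Two lower bounds show that Theorem~\ref{thm:main} is tight. They assume the Exponential Time Hypothesis (ETH), which says that 3-\textsc{Sat} with $N$ variables needs time $2^{\Omega(N)}$. A graph is \emph{subcubic} if its maximum degree is at most three.

\begin{theorem}\label{thm:lower}
Under ETH the following hold, even for simple graphs $G$ and $H$.
\begin{enumerate}
\item[(a)] \rcover\ cannot be solved in time $2^{o(m/\log m)}n^{O(1)}$ when $k=3$ and $G$ has treewidth at most $8$.
\item[(b)] \rcover\ cannot be solved in time $2^{o(m)}n^{O(1)}$ when $k=2$ and $G$ is subcubic.
\end{enumerate}
\end{theorem}

Part (a) also shows that the polynomial algorithm of~\cite{FKKN14} for odd $k$ does not extend to all minor-closed classes. Part (b) leads to a dichotomy for classes closed under topological minors, which is essentially the closure required by (P0).

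\begin{corollary}\label{cor:dichotomy}
Let $\calC$ be closed under topological minors. Under ETH, the following are equivalent.
\begin{enumerate}
\item[(i)] The class $\calC$ excludes a minor.
\item[(ii)] \rcover\ for $G\in\calC$ can be solved in time $2^{O(m/\log m)}n^{O(1)}$.
\item[(iii)] \rcover\ for $G\in\calC$ can be solved in time $2^{o(m)}n^{O(1)}$.
\end{enumerate}
\end{corollary}

\heading{Our Approach.}
The algorithm of~\cite{FKKN14} decomposes $G$ along 2-cuts and constructs its quotients. We work in the opposite direction and look for a voltage assignment on $H$ whose lift is $G$. Excluding a minor forces the voltages to take a bounded number of values, in a group of quadratic growth. There are only $O(k^2)$ candidates for this group and these values, which already gives an algorithm with running time $2^{O(m)}n^{O(1)}$.

To get below $2^{O(m)}$, we cut $H$ along a small separator $X$ and match the resulting pieces with pieces of $G$. The difficulty is that $k$ may be much larger than $m$, so we cannot afford to guess the preimage of $X$. We show that all but a bounded number of the large pieces lift along subgroups that are almost cyclic. It is then enough to follow a small part of the preimage of $X$ under the powers of one automorphism. A counting argument shows that this can be done in few ways up to symmetry, however large the order of the automorphism is.

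\heading{Structure.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:groups} deals with the covering group and Section~\ref{sec:bridges} with the pieces of $H$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algorithm}, and the other three statements in Section~\ref{sec:range}. We end with open problems.

\section{Definitions and Preliminaries}\label{sec:prelim}

A graph $F$ has a set $V(F)$ of vertices and a set $D(F)$ of \emph{darts} (half-edges). Each dart $d$ has an initial vertex and a reverse dart $\bar d$, and reversal is an involution. The edges are the sets $\{d,\bar d\}$. We allow loops, parallel edges and standalone half-edges, the last being darts with $\bar d=d$. Minors and treewidth refer to the underlying simple graph. We assume $m\ge 2$, the other cases being trivial.

\subsection{Coverings and Voltages}

A group $\Gamma\le\Aut(G)$ is \emph{semiregular} if only its identity fixes a vertex. The vertices and darts of the \emph{quotient} $G/\Gamma$ are the orbits of $\Gamma$ on $V(G)$ and $D(G)$. The projection $G\to G/\Gamma$ is bijective on the darts at each vertex.

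A \emph{voltage assignment} on $H$ in a finite group $\Gamma$ is a map $\xi:D(H)\to\Gamma$ with $\xi(\bar d)=\xi(d)^{-1}$. Its \emph{lift} $H^\xi$ has vertex set $\Gamma\times V(H)$ and dart set $\Gamma\times D(H)$. If $d$ starts at $v$, then $(\gamma,d)$ starts at $(\gamma,v)$ and its reverse is $(\gamma\xi(d),\bar d)$. Left multiplication is a semiregular action of $\Gamma$ on $H^\xi$ with quotient $H$. The converse is classical.

\begin{lemma}[\cite{GT,MNS}]\label{lem:voltage}
Let $T$ be a spanning tree of $H$. If $G$ regularly covers $H$, then there are a group $\Gamma$ of order $k$, a voltage assignment $\xi$ in $\Gamma$ that is trivial on $T$, and an isomorphism $\iota:H^\xi\to G$.
\end{lemma}

We call $(\Gamma,\xi,\iota)$ a \emph{solution} with respect to $T$, and we put $S=\{1\}\cup\xi(D(H))$. This set is closed under inverses, and it generates $\Gamma$ because $G$ is connected. We write $S^\rho$ for the set of products of $\rho$ elements of $S$. The simple graph on $\Gamma$ joining $\gamma$ to $\gamma\sigma$ for all $\sigma\in S\setminus\{1\}$ is denoted by $\Cay(\Gamma,S)$.

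Each $\{\gamma\}\times T$ is a tree in $H^\xi$ with at most $m$ edges. It is adjacent to $\{\gamma\sigma\}\times T$ exactly for $\sigma\in S\setminus\{1\}$, apart from edges inside itself. This gives two facts about distances in $H^\xi$.
\begin{itemize}
\item[(D1)] The ball of radius $\rho$ around $(\gamma,v)$ is contained in $\gamma S^\rho\times V(H)$.
\item[(D2)] Every vertex of $S^\lambda\times V(H)$ is within distance $(\lambda+1)(m+1)$ of every vertex of $\{1\}\times V(H)$.
\end{itemize}

\subsection{Graphs with an Excluded Minor}

Until the end of Section~\ref{sec:algorithm} we fix $t\ge4$ and assume that $G$ is $K_t$-minor-free. All constants, including those hidden in $O(\cdot)$, may depend on $t$. The one exception is that $\poly(\cdot)$ denotes a polynomial whose degree does not depend on $t$. We use the following results on a simple $K_t$-minor-free graph $F$ with $N$ vertices.

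\begin{itemize}
\item[(T1)] The graph $F$ has a vertex of degree at most $\delta$, for a constant $\delta\ge2$~\cite{Mader}.
\item[(T2)] For every $r\ge1$ there is a set $Z$ of $O(N/\sqrt r)$ vertices such that each component of $F-Z$ has at most $r$ vertices. This follows by applying the separator theorem of~\cite{AST} recursively, as in~\cite{LT}. If $F$ has treewidth at most $w$, then deleting bags greedily from the leaves of a tree decomposition gives such a set with $|Z|\le(w+1)N/r$.
\item[(T3)] If $F$ has no $t\times t$ grid minor, then its treewidth is bounded by a constant~\cite{RS5}.
\item[(T4)] Up to isomorphism, there are $2^{O(N)}$ possibilities for $F$~\cite{AFS}.
\item[(T5)] A canonical labeling of $F$ can be computed in time $\poly(N)$~\cite{LPPS}. Whether a given graph has a $K_t$ minor can be tested in polynomial time of the same kind~\cite{RS13}.
\end{itemize}

A general graph is encoded by the simple graph on its vertices and darts in which each dart is joined to its initial vertex and to its reverse. Vertex colors are encoded by pendant leaves. Neither operation creates a $K_t$ minor. So by (T5) we can test isomorphism of two vertex-colored graphs, and find one, whenever one of the graphs is $K_t$-minor-free.

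\section{Structural Properties of Covering Groups}\label{sec:groups}

In this section we show that few groups can occur in a solution, and that certain subgroups are almost cyclic. We then explain how to follow a cyclic group acting on $G$.

\subsection{Minors and Growth}

The second part of the first lemma is Babai's contraction lemma~\cite{Babai77}.

\begin{lemma}\label{lem:minors}
If $G$ regularly covers $H$, then $H$ has no $K_{\delta+2}$ minor. For every solution, $\Cay(\Gamma,S)$ is a minor of $G$ and $|S|\le\delta+1$.
\end{lemma}

\begin{proof}
Suppose that $H$ contains $\delta+2$ disjoint trees, any two of them joined by an edge. The preimage of each tree is a disjoint union of copies of it, and each copy is adjacent to a copy of every other tree. Contracting the copies gives a minor of $G$ with minimum degree at least $\delta+1$. This contradicts (T1).

Contracting the trees $\{\gamma\}\times T$ in $H^\xi$ gives $\Cay(\Gamma,S)$. This graph is regular of degree $|S|-1$, so (T1) bounds $|S|$.\qed
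\end{proof}

Hence (T1) to (T5) apply to $H$ too, with different constants. Next we pass from separators to growth, by an averaging argument in the spirit of Coulhon and Saloff-Coste~\cite{CSC}.

\begin{lemma}\label{lem:growth}
Let $S\ni1$ be a generating set of a finite group $\Gamma$, closed under inverses, and let $\rho\ge1$. If $\Cay(\Gamma,S)$ is $K_t$-minor-free, then $|S^\rho|=O(\rho^2)$. If it has treewidth at most $w$, then $|S^\rho|\le8(w+1)\rho$.
\end{lemma}

\begin{proof}
Apply (T2) with $r=O(\rho^2)$ in the first case and with $r=4(w+1)\rho$ in the second, so that $|Z|\le|\Gamma|/(2\rho+2)$. For each element of $S^\rho$, fix a word of length $\rho$ representing it. Choose $\gamma\in\Gamma$ uniformly at random and follow such a word from $\gamma$. Each of the $\rho+1$ vertices of this walk is uniformly distributed, so the walk avoids $Z$ with probability at least $1/2$. Thus for some $\gamma$ at least half of the walks avoid $Z$. Their ends are distinct and lie in one component of $\Cay(\Gamma,S)-Z$. Therefore $|S^\rho|\le2r$.\qed
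\end{proof}

\subsection{Listing the Groups}

We use the following consequence of Gromov's theorem~\cite{Gromov} and the Bass--Guivarc'h formula~\cite{Bass,Guivarch}. Let $j\in\{1,2\}$. If the balls of radius $\rho$ in a finitely generated group have $O(\rho^j)$ elements, then the group has a normal subgroup of finite index isomorphic to $\Z^i$ for some $0\le i\le j$. We call a group with such a subgroup a \emph{$j$-group}. Every $j$-group is finitely presented.

Let $\Phi$ be the free group on $\delta+1$ letters. Balls in its quotients are taken with respect to these letters. The next lemma is a standard compactness argument; similar limits are used in~\cite{Gromov,Babai91}.

\begin{lemma}\label{lem:compact}
Let $j\in\{1,2\}$ and $C>0$. Let ${\cal N}$ be the set of all normal subgroups $N$ of $\Phi$ such that, for every $\rho\ge1$, the ball of radius $\rho$ in $\Phi/N$ has at most $C\rho^j$ elements. There are finitely many $N_1,\dots,N_q\in{\cal N}$ such that each $\Phi/N_i$ is a $j$-group and each $N\in{\cal N}$ contains some $N_i$.
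\end{lemma}

\begin{proof}
Give the set of subsets of $\Phi$ the product topology. Membership in ${\cal N}$ is a conjunction of conditions, each involving only finitely many words. So ${\cal N}$ is closed, and hence compact. For $N\in{\cal N}$, the quotient $\Phi/N$ is a $j$-group. It is finitely presented, so $N$ is the normal closure of finitely many words. Therefore $\{N'\in{\cal N}:N'\supseteq N\}$ is an open neighborhood of $N$. Finitely many of these neighborhoods cover ${\cal N}$.\qed
\end{proof}

\begin{lemma}\label{lem:list}
In time $\poly(k)$ we can list $O(k^2)$ pairs $(\Gamma,S)$, with $|\Gamma|=k$ and $|S|\le\delta+1$, such that the pair of every solution is isomorphic to one of them.
\end{lemma}

\begin{proof}
Given a solution, map the letters of $\Phi$ onto $S$. By Lemmas~\ref{lem:minors}, \ref{lem:growth} and~\ref{lem:compact}, this epimorphism factors through one of finitely many $2$-groups $\Pi$ in the above sense, which depend only on $t$. It suffices to list the normal subgroups $N$ of index $k$ in one such $\Pi$, because $S$ is then read off from the letters.

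Let $\Lambda_0\cong\Z^i$, $i\le2$, be a normal subgroup of $\Pi$ of finite index $a$. The subgroup $\Lambda_1=N\cap\Lambda_0$ is normal in $\Pi$ and has index at most $k$ in $\Lambda_0$. There are $O(k^2)$ sublattices of such index, and we list them by their Hermite normal forms. For each one that is normal in $\Pi$, we compute the multiplication table of $\Pi/\Lambda_1$, a group of order at most $ak$.

The normal subgroups $N/\Lambda_1$ and $\Lambda=\Lambda_0/\Lambda_1$ intersect trivially. Hence they commute, and the order of $N/\Lambda_1$ divides $a$. So $N/\Lambda_1$ lies in the set $E$ of elements $g$ that centralize $\Lambda$ and satisfy $g^a=1$. If $g,g\lambda\in E$ with $\lambda\in\Lambda$, then $\lambda^a=1$. Since $\Lambda$ is abelian and generated by two elements, there are at most $a^2$ such $\lambda$. Thus $|E|\le a^3$, and we try all subsets of $E$.\qed
\end{proof}

The group $\Gamma$ itself may be far from cyclic, as for a toroidal grid. This cannot happen to a subgroup that appears in two disjoint parts of $H$.

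\begin{lemma}\label{lem:cyclic}
There is a constant $c$ with the following property. Consider a solution with respect to $T$. Let $F_1$ and $F_2$ be vertex-disjoint subgraphs of $H$ such that $T\cap F_i$ is a spanning tree of $F_i$. Suppose that $\{1\}\cup\xi(D(F_i))$ is the same set $S'$ for $i=1,2$. Then $\langle S'\rangle=\langle\tau\rangle R$ for some $\tau\in S^c$ and $R\subseteq S^c$.
\end{lemma}

\begin{proof}
Delete from $T$ an edge of the path between $F_1$ and $F_2$. This leaves two trees $T_1\supseteq T\cap F_1$ and $T_2\supseteq T\cap F_2$. In $H^\xi$, contract all the trees $\{\gamma\}\times T_i$. With $K=\Cay(\langle S'\rangle,S')$, the result contains two disjoint copies of $K$ in which corresponding vertices are adjacent.

Suppose that $K$ has a $t\times t$ grid minor. Contract the rows of the grid in the first copy and its columns in the second. This gives $K_{t,t}$, and hence $K_t$, as a minor of $G$, which is impossible. By (T3), $K$ has bounded treewidth.

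By Lemmas~\ref{lem:growth} and~\ref{lem:compact}, the group $\langle S'\rangle$ is a quotient of one of finitely many $1$-groups, with the letters mapped onto $S'$. Each of these groups is a union of finitely many right cosets of a cyclic subgroup. Write a generator of this subgroup and representatives of the cosets as words, and let $c\ge1$ bound the lengths of all these words.\qed
\end{proof}

\subsection{Following an Automorphism}

Fix two tuples $\bx_0,\bx_1\in V(G)^p$. A \emph{trajectory} of length $j\ge1$ is a sequence $(\bx_0,\bx_1,\dots,\bx_j)$ of tuples, starting with these two, for which some $\tau\in\Aut(G)$ satisfies $\tau(\bx_i)=\bx_{i+1}$ for all $i<j$. Two trajectories are \emph{equivalent} if an automorphism maps one to the other.

The number of trajectories may grow exponentially with $j$, but the number of equivalence classes does not. The argument is a relative of the counting of conjugacy classes of regular cyclic subgroups, for which see~\cite{MP}.

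\begin{lemma}\label{lem:traj}
Suppose that every ball of radius $\rho$ in $G$ has at most $M$ vertices, and that all entries of $\bx_0$ and $\bx_1$ are within distance $\rho$ of each other. For every $j\le n$, the trajectories of length $j$ form at most $M^p$ equivalence classes. Representatives of all classes can be computed in time $\poly(M^p,p,n)$.
\end{lemma}

\begin{proof}
Let $A=\Aut(G)$, with subscripts denoting pointwise stabilizers. Let $P$ be the set of automorphisms taking $\bx_0$ to $\bx_1$. We may assume that $P$ is nonempty, so $|P|=|A_{\bx_0}|$. Each element of $P$ produces exactly one trajectory of length $j$.

The elements producing a given trajectory $\bz=(\bx_0,\dots,\bx_j)$ form a coset of $A_{\bx_0,\dots,\bx_{j-1}}$. So there are at least $|A_\bz|$ of them. The class of $\bz$ is its orbit under $A_{\bx_0,\bx_1}$, and has $|A_{\bx_0,\bx_1}|/|A_\bz|$ members. Each class therefore accounts for at least $|A_{\bx_0,\bx_1}|$ elements of $P$. It follows that the number of classes is at most $|A_{\bx_0}|/|A_{\bx_0,\bx_1}|$. This is the size of the orbit of $\bx_1$ under $A_{\bx_0}$, which is at most $M^p$.

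We compute the representatives by induction on $j$. Every trajectory of length $j+1$ is equivalent to an extension of a representative of length $j$. The entries of the new tuple are within distance $\rho$ of the first entry of $\bx_j$, so each representative has at most $M^p$ extensions to be tried. To decide whether a sequence is a trajectory, or whether two trajectories are equivalent, we must decide whether an automorphism maps one given tuple to another. This is an isomorphism test for two colored copies of $G$.\qed
\end{proof}

\section{Bridges and Their Lifts}\label{sec:bridges}

Let $X$ be a set of vertices of a graph $F$. A \emph{trivial $X$-bridge} is an edge with all ends in $X$. A \emph{nontrivial $X$-bridge} $Q$ consists of a component $\mathring Q$ of $F-X$, called its \emph{interior}, together with the edges from $\mathring Q$ to $X$ and their ends. The \emph{boundary} of a bridge is $\partial Q=V(Q)\cap X$. Every edge of $F$ belongs to exactly one bridge.

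In this section we assume that $H$ has no $K_{\delta+2}$ minor, as we may by Lemma~\ref{lem:minors}.

\subsection{Splitting the Quotient}

\begin{lemma}\label{lem:separator}
There is a nonempty set $X\subseteq V(H)$ of size $O(m^{2/3})$ such that every $X$-bridge of $H$ has at most $\lceil m^{2/3}\rceil$ edges.
\end{lemma}

\begin{proof}
The vertex-edge incidence graph of $H$ has at most $2m+1$ vertices and no $K_{\delta+2}$ minor. Apply (T2) to it with $r=\lceil m^{2/3}\rceil$, obtaining a set $Z$ of size $O(m^{2/3})$. Let $X$ consist of the vertices of $H$ in $Z$, the ends of the edges of $H$ in $Z$, and one arbitrary vertex. The edges and interior vertices of a nontrivial bridge form a connected set in the incidence graph, and this set avoids $Z$.\qed
\end{proof}

We fix such a set $X$; bridges of $H$ always mean $X$-bridges. We choose a spanning tree of each interior and extend these trees to a spanning tree $T$ of $H$. From now on, solutions are taken with respect to this $T$.

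Let $s=\max\{1,\lfloor\varepsilon\log m\rfloor\}$, where $\varepsilon>0$ is the constant from the next lemma. A bridge is \emph{small} if it has at most $s$ edges, and \emph{large} otherwise. Large bridges are nontrivial, and there are $O(m/\log m)$ of them. Two bridges are \emph{alike} if they have the same boundary and some isomorphism between them fixes it pointwise. Arguments like the following one appear in~\cite{Gajarsky,BNZ}.

\begin{lemma}\label{lem:small}
If the constant $\varepsilon$ is small enough and $\nu$ is the number of classes of alike small bridges, then $\nu\cdot(\delta+1)^s=O(m^{3/4})$.
\end{lemma}

\begin{proof}
Start with the edgeless graph on $X$ and go through the bridges one by one. If the boundary of the current bridge contains two nonadjacent vertices, join one such pair by an edge and call the bridge \emph{used}. The final graph is a minor of $H$, so by (T1) it has bounded degeneracy. Hence it has $O(|X|)$ edges and $O(|X|)$ cliques, all of bounded size.

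It follows that $O(|X|)$ bridges are used, and that the boundary of every other bridge is one of these cliques. Fix such a boundary. A small bridge with this boundary is encoded by a simple minor-free graph on its $O(s)$ vertices and darts, colored with a bounded number of colors. By (T4) this leaves $2^{O(s)}$ classes. So $\nu\cdot(\delta+1)^s\le|X|\cdot2^{O(s)}$, where the constants do not depend on $\varepsilon$, and the claim follows.\qed
\end{proof}

\subsection{Lifts of Bridges}

Fix a pair $(\Gamma,S)$ and a nontrivial bridge $Q$. A voltage assignment $\eta$ on $Q$ is \emph{admissible} if its values lie in $S$ and it is trivial on $T\cap\mathring Q$. For such an assignment we put
$$S(\eta)=\{1\}\cup\eta(D(\mathring Q)),\qquad \Delta(\eta)=\langle S(\eta)\rangle .$$
The components of the lift of $\mathring Q$ have vertex sets $\gamma\Delta(\eta)\times V(\mathring Q)$. Let $L(Q,\eta)$ be the $(\Gamma\times X)$-bridge of $Q^\eta$ whose interior has vertex set $\Delta(\eta)\times V(\mathring Q)$. The following facts are immediate from the definition of the lift.
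\begin{itemize}
\item[(L1)] The $(\Gamma\times X)$-bridges of $Q^\eta$ are the translates $\gamma L(Q,\eta)$, one for each left coset $\gamma\Delta(\eta)$.
\item[(L2)] The boundary of $L(Q,\eta)$ is the union of the sets $\Delta(\eta)\eta(d)\times\{u\}$, over all darts $d$ from $\mathring Q$ to a vertex $u\in X$. There is at least one such dart.
\item[(L3)] The graph $L(Q,\eta)$ has $|\Delta(\eta)|\cdot|D(Q)|$ darts.
\end{itemize}
We regard every vertex of $\Gamma\times X$ as a vertex of $Q^\eta$, possibly isolated.

\begin{lemma}\label{lem:exchange}
Let $\eta$ and $\eta'$ be admissible on $Q$ and $Q'$, with $\Delta(\eta)=\Delta(\eta')$. If $L(Q,\eta)$ and $L(Q',\eta')$ have the same boundary and an isomorphism $\theta$ between them fixes it pointwise, then there is an isomorphism $Q^\eta\to Q'^{\eta'}$ that fixes $\Gamma\times X$ pointwise.
\end{lemma}

\begin{proof}
Choose one representative $\gamma$ of each left coset of $\Delta(\eta)$. The map $\gamma\theta\gamma^{-1}$ is an isomorphism from $\gamma L(Q,\eta)$ to $\gamma L(Q',\eta')$ fixing the boundary. By (L1), the union of these maps is the required isomorphism.\qed
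\end{proof}

So it is enough to recognize one lifted copy of each bridge. The next lemma says that there are few places to look for it, even if we know only a part $U$ of the preimage of $X$. For a solution $(\Gamma,\xi,\iota)$ and a nontrivial bridge $Q$, we abbreviate $S_Q=S(\xi|_Q)$, $\Delta_Q=\Delta(\xi|_Q)$ and $L_Q=L(Q,\xi|_Q)$.

\begin{lemma}\label{lem:window}
There is a constant $\beta$ with the following property. Consider a solution, a subgroup $\Delta\le\Gamma$ and the set $U=\Delta S\times X$. Let $\calL$ be the set of nontrivial $U$-bridges of $H^\xi$ that meet $S\times X$ and have more than $s|\Delta|$ darts. Then
\begin{enumerate}
\item[(a)] $L_Q\in\calL$ for every large bridge $Q$ with $\Delta_Q=\Delta$, and
\item[(b)] $|\calL|\le\beta m/\log m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (L2), the boundary of $L_Q$ lies in $U$ and meets $S\times X$. In particular $L_Q$ is a $U$-bridge. By (L3), it has more than $s|\Delta|$ darts.

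(b) Let $B\in\calL$. It has an interior vertex $(\gamma,v)$ adjacent to $S\times X$, and so $\gamma\in S^2$. Distinct $U$-bridges have disjoint interiors. Hence at most $|S|^2|X|$ members of $\calL$ have such a vertex with $v\in X$. For the others, $v$ lies in the interior of a bridge $Q$ of $H$, and $B$ contains $\gamma L_Q$. We distinguish two cases.

\emph{Case 1: The boundary of $\gamma L_Q$ is not contained in $U$.} By (L2), it contains a set $\gamma\Delta_Q\sigma\times\{u\}$ which is not contained in $U$, where $\sigma\in S$ and $u\in X$. All vertices of this set outside $U$ are interior vertices of $B$. So $B$ is determined by $(\gamma,\Delta_Q,\sigma,u)$. Since $\Delta_Q$ is generated by a subset of $S$, there are at most $|S|^3\,2^{|S|}|X|$ such bridges $B$.

\emph{Case 2: The boundary of $\gamma L_Q$ is contained in $U$.} Then $B=\gamma L_Q$, and (L2) gives $|\Delta_Q|\le|\Delta S|\le|S||\Delta|$. By (L3) we have $|\Delta_Q||D(Q)|>s|\Delta|$, and so $|D(Q)|>s/|S|$. At most $2m|S|/s$ bridges $Q$ are this big, and there are at most $|S|^2$ choices of $\gamma$.

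In total, $|\calL|=O(|X|+m/s)=O(m/\log m)$.\qed
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The algorithm builds a voltage assignment $\xi'$ on $H$ and finally tests whether $H^{\xi'}\cong G$. To \emph{guess} an object means to branch over all possibilities for it. A branch is abandoned whenever one of its steps cannot be carried out.

\subsection{Description of the Steps}

Let $c$ be the constant of Lemma~\ref{lem:cyclic} and put $\rho=(4c+4)(m+1)$. If a solution exists, then (D1) and Lemmas~\ref{lem:minors} and~\ref{lem:growth} give a bound $M=O(m^3)$ on the size of every ball of radius $\rho$ in $G$.

\heading{Step 0: Preparation.}
Reject if $k$ is not an integer, if $m>e(G)$, if $H$ has a $K_{\delta+2}$ minor, or if $G$ has a ball of radius $\rho$ with more than $M$ vertices. Find the set $X$ of Lemma~\ref{lem:separator} by exhaustive search. Construct $T$ and sort the small bridges into classes of alike bridges. Fix a vertex $g_0$ of $G$.

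\heading{Step 1: The Group.}
Guess a pair $(\Gamma,S)$ from the list of Lemma~\ref{lem:list}.

\heading{Step 2: Small Bridges.}
In each class of alike small bridges, identify every member with one representative by an isomorphism fixing the boundary. For each voltage assignment on the representative with values in $S$, guess how many members receive it. Define $\xi'$ on the class in any way that agrees with these numbers.

\heading{Step 3: Types of Large Bridges.}
For each large bridge $Q$, guess a subset of $S$, called the \emph{type} of $Q$. A large bridge is \emph{lonely} if no other large bridge has its type. Guess the values of $\xi'$ in $S$ on all lonely bridges.

\heading{Step 4: The Remaining Bridges.}
Do the following for each type $S'$ shared by at least two large bridges. Let $\calQ$ be the set of large bridges of this type, $\Delta=\langle S'\rangle$ and $U=\Delta S\times X$.
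\begin{enumerate}
\item[(a)] Find $\tau\in S^c$ and $R\subseteq S^c$ with $\Delta=\langle\tau\rangle R$. Guess two tuples $\bx_0$ and $\bx_1$ indexed by $RS\times X$, with all entries within distance $\rho/2$ of $g_0$.
\item[(b)] Let $j$ be the order of $\tau$. Use Lemma~\ref{lem:traj} to list representatives of the trajectories of length $j$, and guess one of them, say $(\bx_0,\dots,\bx_j)$. Define $\varphi:U\to V(G)$ by
$$\varphi(\tau^i\gamma,u)=\bx_i(\gamma,u)\qquad(0\le i<j,\ \gamma\in RS,\ u\in X).$$
Abandon the branch unless $\varphi$ is well defined and injective.
\item[(c)] List the nontrivial $\varphi(U)$-bridges of $G$ that meet $\varphi(S\times X)$ and have more than $s|\Delta|$ darts. Abandon the branch if there are more than $\beta m/\log m$ of them. Otherwise guess a subset $\calM$ of this list.
\item[(d)] Form a bipartite graph on $\calQ$ and $\calM$. Join $Q$ to $B$ if, for some admissible $\eta$ on $Q$ with $S(\eta)=S'$, there is an isomorphism $L(Q,\eta)\to B$ that maps the boundary onto $\partial B$ and agrees there with $\varphi$. Find a perfect matching. On each $Q\in\calQ$, let $\xi'$ be an assignment $\eta$ witnessing the matching edge at $Q$.
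\end{enumerate}

\heading{Step 5: Verification.}
Accept if $H^{\xi'}\cong G$.

\subsection{Proof of the Main Theorem}

\begin{proof}[Theorem~\ref{thm:main}]
\emph{Running time.} Step~0 takes time $2^{O(m^{2/3}\log m)}\poly(n)$. Step~1 has $O(k^2)$ branches. A small bridge has at most $(\delta+1)^s$ assignments, so by Lemma~\ref{lem:small} Step~2 has $(m+1)^{O(m^{3/4})}$ branches. There are at most $2^{\delta+1}$ types, and hence at most that many lonely bridges. Each of them has $2^{O(m^{2/3})}$ assignments. So Step~3 has $2^{O(m/\log m)}$ branches.

Step~4 is executed a bounded number of times. The tuples have length $p=|RS||X|=O(m^{2/3})$, so $M^p=2^{O(m^{2/3}\log m)}$. Parts (a) and (b) have at most $M^{3p}$ branches, and part (c) has $2^{O(m/\log m)}$. In part (d) we try all $2^{O(m^{2/3})}$ assignments $\eta$ and run an isomorphism test for colored graphs on each.

Altogether there are $k^2\,2^{O(m/\log m)}$ branches. Each takes time $2^{O(m^{2/3}\log m)}\poly(n)$, which gives the stated bound.

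\emph{Soundness.} If a branch accepts, the isomorphism $H^{\xi'}\to G$ carries the action of $\Gamma$ to a semiregular action on $G$ with quotient $H$. This also gives the covering projection.

\emph{Completeness.} Suppose that $G$ regularly covers $H$. Then Step~0 does not reject, and there is a solution $(\Gamma,\xi,\iota)$. After composing $\iota$ with a left multiplication, we may assume that $g_0\in\iota(\{1\}\times V(H))$. We describe an accepting branch.

In Step~1 we take the pair $(\Gamma,S)$ of this solution. In Step~2 we take the numbers given by $\xi$. On the union of the small bridges, $\xi'$ then differs from $\xi$ only by an automorphism that fixes $X$ pointwise. So the two lifts of this union are isomorphic by a map that fixes $\Gamma\times X$ pointwise. In Step~3 we give each large bridge $Q$ the type $S_Q$, and we put $\xi'=\xi$ on the lonely bridges.

Consider Step~4 for a type $S'$. Lemma~\ref{lem:cyclic}, applied to the interiors of two members of $\calQ$, shows that $\tau$ and $R$ exist. For whichever pair the algorithm finds, define
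$$\bz_i(\gamma,u)=\iota(\tau^i\gamma,u)\qquad(\gamma\in RS,\ u\in X).$$
The entries of $\bz_0$ and $\bz_1$ lie in $\iota(S^{2c+1}\times X)$. By (D2) they are within distance $\rho/2$ of $g_0$, so we may guess $\bx_0=\bz_0$ and $\bx_1=\bz_1$. The automorphism $\iota\tau\iota^{-1}$ shows that $(\bz_0,\dots,\bz_j)$ is a trajectory. We guess the representative of its class. Then there is $\alpha\in\Aut(G)$ such that $\varphi=\alpha\iota|_U$.

The list in part (c) is now the image under $\alpha\iota$ of the set $\calL$ from Lemma~\ref{lem:window}. So the branch is not abandoned, and we may guess
$$\calM=\{\alpha\iota(L_Q):Q\in\calQ\}.$$
The bipartite graph in part (d) has a perfect matching, namely the one joining each $Q$ to $\alpha\iota(L_Q)$.

The algorithm may find a different perfect matching. It joins each $Q$ to $\alpha\iota(L_{\pi(Q)})$ for some permutation $\pi$ of $\calQ$. Composing the witnessing isomorphism with $(\alpha\iota)^{-1}$ gives an isomorphism $L(Q,\xi'|_Q)\to L_{\pi(Q)}$ that fixes the boundary pointwise. Both assignments generate $\Delta$ on the interiors. By Lemma~\ref{lem:exchange}, the lift of $Q$ under $\xi'$ is isomorphic to the lift of $\pi(Q)$ under $\xi$, by a map that fixes $\Gamma\times X$ pointwise. The automorphism $\alpha$ has disappeared from this conclusion, so it does not matter that it depends on $S'$.

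We now have isomorphisms for the small bridges, for the lonely bridges and for each shared type. Their domains overlap only in $\Gamma\times X$, as do their ranges, and they all fix this set pointwise. Their union is an isomorphism $H^{\xi'}\to H^\xi$. Hence Step~5 accepts.\qed
\end{proof}

\section{The Range of the Algorithm}\label{sec:range}

We first compare Theorem~\ref{thm:main} with the theorem of~\cite{FKKN14}, and then prove the lower bounds. We use the standard fact that a graph with a subcubic simple minor $F$ contains a subdivision of $F$~\cite{Diestel}.

\subsection{Classes Satisfying (P0) and (P2)}

\begin{proof}[Proposition~\ref{prop:range}]
Suppose that $\calC$ satisfies (P0) and excludes no minor. Every simple 3-connected cubic graph has a subdivision inside a member of $\calC$, and so belongs to $\calC$ by (P0).

For $q\ge2$, consider the graph on $\Z_{2q}\times\Z_2\times\{-,+\}$ in which $(i,a,+)$ is adjacent to $(i,a,-)$, $(i+1,0,-)$ and $(i+1,1,-)$. It is connected, cubic and vertex-transitive, and therefore 3-connected~\cite{GR}. For each function $f:\Z_{2q}\to\Z_2$ with $f(i+q)=f(i)$, the map
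$$(i,a,\pm)\mapsto(i+q,a+f(i),\pm)$$
is an involutory automorphism without fixed vertices. So this graph on $8q$ vertices has at least $2^q$ semiregular subgroups, and (P2) fails.\qed
\end{proof}

\heading{Sources of the Reductions.}
Under ETH, \textsc{Vertex Cover} on subcubic graphs with $N$ vertices cannot be solved in time $2^{o(N)}$~\cite{IPZ,JS}. The same holds for positive 1-in-3 \textsc{Sat} with $N$ variables and clauses in total, by the sparsification lemma~\cite{IPZ} and the usual linear reduction from 3-\textsc{Sat}~\cite{Schaefer}.

The graphs constructed below have loops and parallel edges but no standalone half-edges, and they are not cycles. Subdividing every edge of $G$ and $H$ twice makes both graphs simple and preserves the bounds on degree and treewidth. It does not change the answer. Indeed, the original vertices are those whose distance from the set of vertices of degree other than two is divisible by three, so all isomorphisms preserve them.

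\subsection{Graphs of Bounded Treewidth}

In this reduction, three isomorphic parts of $G$ either project separately or are merged into one. A similar choice drives the hardness proof in~\cite{FK}.

\begin{proof}[Theorem~\ref{thm:lower}a]
Let $F$ be a subcubic graph with $N$ vertices. We ask for a vertex cover of size $\kappa\le N$. We may assume that each component of $F$ has at least three vertices and that $e(F)\le3\kappa$.

\emph{Names.} Color the edges of $F$ properly with five colors. Let $\lambda=\lceil\log_2e(F)\rceil$, and split $\{1,\dots,\ell\}$, where $\ell=10\lambda$, into five blocks of size $2\lambda$. Give each edge $e$ its own $\lambda$-element subset $W_e$ of the block of its color. For a vertex $u$, put $W_u=\bigcup_{e\ni u}W_e$. Then $W_e\subseteq W_u$ if and only if $u$ is an end of $e$. The sets $W_u$ are pairwise distinct.

\emph{The graph $G$.} There are three \emph{hubs} $y_j$, $j\in\Z_3$. For $W\subseteq\{1,\dots,\ell\}$, the gadget $C(W)$ has vertices $a_{i,j}$ for $0\le i\le\ell$ and $b_{i,j,h}$ for $1\le i\le\ell$, where $j,h\in\Z_3$. Its edges are
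$$a_{i-1,j}a_{i,j},\qquad a_{i,j}y_j,\qquad b_{i,j,h}a_{i,j},\qquad b_{i,j,h}b_{i,j+1,h},$$
together with $b_{i,j,h}y_j$ for $i\in W$ and $b_{i,j,h}y_{j+h}$ for $i\notin W$. The graph $G$ consists of three copies of $C(W_u)$ for each $u\in V(F)$, all sharing the hubs. Without the hubs, each copy is connected and has pathwidth at most $5$. So $G$ has treewidth at most $8$.

\emph{The graph $H$.} There is one hub $y$. The \emph{dummy} gadget is obtained from $C(W)$ by identifying the three hubs with $y$; it does not depend on $W$. The gadget $Q(W)$ contains a path $a_0\dots a_\ell$ whose vertices are all adjacent to $y$. For each $i\ge1$ it has three more vertices, adjacent to $a_i$ and $y$. They form a triangle if $i\in W$, and each carries a loop if $i\notin W$. The graph $H$ consists of $N-\kappa$ dummies, one copy of $Q(W_e)$ for each edge $e$, and $3\kappa-e(F)$ copies of $Q(\emptyset)$, all sharing $y$.

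We have $k=3$, and both $m$ and $n$ are $\Theta(N\log N)$. It remains to show that $G$ regularly covers $H$ if and only if $F$ has a vertex cover of size $\kappa$.

\emph{From a vertex cover to a covering.} Let $K$ be a vertex cover of size $\kappa$. Assign each set $W_e$ to its own copy of $C(W_u)$, where $u\in K$ is an end of $e$. Assign $\emptyset$ to the remaining copies with $u\in K$. We define an automorphism $\pi$ of order three with $\pi(y_j)=y_{j+1}$.

For $u\notin K$, it permutes the three copies of $C(W_u)$ cyclically, and increases the index $j$ by one. These copies project to a dummy. A copy with an assigned set $W\subseteq W_u$ is mapped to itself by
$$a_{i,j}\mapsto a_{i,j+1},\qquad
b_{i,j,h}\mapsto\begin{cases}b_{i,j+1,h+1}&\text{if }i\in W,\\ b_{i,j+1,h}&\text{if }i\notin W.\end{cases}$$
This preserves the edges to the hubs because $W\subseteq W_u$, and the copy projects to $Q(W)$. Thus $G/\langle\pi\rangle\cong H$.

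\emph{From a covering to a vertex cover.} Suppose that $G/\Gamma\cong H$. The hubs are the only vertices of degree greater than six. So they form the fiber over $y$, and $\Gamma$ has a generator $\pi$ with $\pi(y_j)=y_{j+1}$.

The vertices $b_{i,j,h}$ have degree four. The vertices $a_{i,j}$ have degree two for $i=0$, and five or six otherwise. Hence $\pi$ maps $a_{i,j}$ to the vertex $a_{i,j+1}$ of the image gadget. In $C(W)$, we have $i\in W$ exactly when all three vertices $b_{i,j,h}$ adjacent to $a_{i,j}$ are adjacent to $y_j$. So $\pi$ preserves $W$.

Therefore, for each $u$, the three copies of $C(W_u)$ are either permuted cyclically or each mapped to itself. Let $K$ be the set of vertices $u$ of the second kind. Comparing the sizes of the components of $H-y$ gives $|K|=\kappa$. It also shows that each $Q(W_e)$ is the quotient of a copy of $C(W_u)$ with $u\in K$. By degrees, this projection maps $a_{i,j}$ to $a_i$.

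Let $i\notin W_u$. Then $b_{i,j,h}$ is the only vertex of degree four adjacent to both $a_{i,j}$ and $y_{j+h}$. This forces $\pi(b_{i,j,h})=b_{i,j+1,h}$, so the quotient has loops at position $i$, and $i\notin W_e$. Hence $W_e\subseteq W_u$, and $u$ is an end of $e$. So $K$ is a vertex cover.\qed
\end{proof}

\subsection{Subcubic Graphs}

Here we use the parity gadget of Cai, F\"urer and Immerman~\cite{CFI}. The reduction is close to the hardness proofs for isomorphism with lists by Lubiw~\cite{Lubiw} and by Klav\'ik, Knop and Zeman~\cite{KKZ}. The role of the lists is played by the different lifts of loops and double edges.

\begin{proof}[Theorem~\ref{thm:lower}b]
Consider an instance of positive 1-in-3 \textsc{Sat} with variables $1,\dots,N$, where $N\ge2$ and every variable occurs. A clause $C$ is a triple of variables, and an \emph{occurrence} is a pair $(C,h)$ with $h\in\{1,2,3\}$. For $x\in\Z_2^N$, let $x_C\in\Z_2^3$ be the restriction of $x$ to $C$.

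\emph{Two colored graphs.} For $\epsilon\in\Z_2$, we define a subcubic graph $A_\epsilon$ with directed colored edges.
\begin{itemize}
\item There is a directed path $z_1\dots z_N$ of color $1$. From each $z_i$, an edge of color $2$ leads to a vertex $z_i'$.
\item Two directed paths of color $3$ leave $z_i'$, indexed by $a\in\Z_2$. Each has one vertex $u_o^a$ for every occurrence $o$ of the variable $i$, in the same order on both paths.
\item From each $u_o^a$, an edge of color $4$ leads to a vertex $f_o^a$.
\item For each clause $C$ and each $w\in\Z_2^3$ with $w_1+w_2+w_3=\epsilon$, there is a vertex $c_{C,w}$. For $h=1,2,3$, it receives an edge of color $4+h$ from $f_{(C,h)}^{w_h}$.
\end{itemize}
An isomorphism $A_0\to A_1$ fixes all $z_i$ and $z_i'$, and for each $i$ it either preserves or swaps the two paths. Record the swaps in a vector $x\in\Z_2^N$. The isomorphism must then map $c_{C,w}$ to $c_{C,w+x_C}$. So the isomorphisms correspond exactly to the vectors $x$ for which every $x_C$ has odd weight.

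\emph{Removing the colors.} Subdivide each edge of $A_\epsilon$ twice. If the edge has color $i$, attach a pendant path of length $i+2$ to the first new vertex. To the second new vertex attach a pendant path of length one if $i=5$, and of length two otherwise. Call the result $B_\epsilon$. It is simple, connected and subcubic.

Since $A_\epsilon$ has minimum degree two, the pendant paths can be recognized in $B_\epsilon$, and they determine the original vertices, colors and directions. So the isomorphisms $B_0\to B_1$ correspond to those from $A_0$ to $A_1$. The leaf attached to the edge of color $5$ entering $c_{C,w}$ is called the \emph{port} $p_{C,w}$.

\emph{The graphs $G$ and $H$.} To obtain $H$, attach two \emph{extra} vertices to each port of $B_1$. At the ports $p_{C,111}$, join them by a double edge. At the other ports, give each of them a loop.

To obtain $G$, take two copies of $B_0$ and attach two extra vertices to each port of each copy. At the ports $p_{C,000}$, give each extra vertex a loop. Join every other extra vertex to its counterpart in the other copy by a double edge. Both graphs are connected and subcubic, $k=2$, and their sizes are linear in the size of the instance.

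\emph{From an assignment to a covering.} Suppose that every $x_C$ has weight one, and let $\theta:B_0\to B_1$ be the corresponding isomorphism. We extend the swap of the two copies of $B_0$ to a semiregular involution of $G$.

Let $p$ be a port with $\theta(p)=p_{C,111}$. Then $p\ne p_{C,000}$, so there are two double edges at $p$. We exchange them, and they project to one double edge. At any other port, we exchange each extra vertex with its counterpart, and we exchange the two loops or the two parallel edges at these vertices. They project to a loop. The quotient is isomorphic to $H$.

\emph{From a covering to an assignment.} In both graphs, the extra vertices are exactly the vertices on loops and double edges. Since $H$ has no standalone half-edges, a covering projection maps a loop to a loop, and a double edge to a double edge or to a loop. So extra vertices go to extra vertices. As $G$ has exactly twice as many of them as $H$, no other vertex does.

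Hence each copy of $B_0$ covers $B_1$. These graphs are connected and have the same number of vertices, so the first copy is mapped isomorphically. This gives a vector $x$ for which every $x_C$ has odd weight. The port $p_{C,000}$ is mapped to $p_{C,x_C}$. Its extra neighbors carry loops, and so do their images. Therefore $x_C\ne111$, and $x_C$ has weight one.\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) trivially implies (iii). If (i) fails, then $\calC$ contains all connected simple subcubic graphs, so (iii) fails by Theorem~\ref{thm:lower}b.\qed
\end{proof}

\section{Concluding Remarks}

\heading{Remarks on the Algorithm.}
For every fixed $H$, Theorem~\ref{thm:main} recognizes the $K_t$-minor-free regular covers of $H$ in polynomial time. The algorithm depends on $t$ through the finite lists of groups in Lemma~\ref{lem:compact}. These come from a compactness argument, so we give no explicit bound on the constant in the exponent $O_t(m/\log m)$.

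\heading{Open Problems.}
Corollary~\ref{cor:dichotomy} determines where subexponential dependence on $m$ is possible. It does not exclude a worse dependence outside the minor-free classes, and we have not been able to settle this.

\begin{problem}
Is \rcover\ for subcubic graphs $G$ fixed-parameter tractable in $m$?
\end{problem}

\noindent A positive answer would give a polynomial-time test for cubic Cayley graphs. Our method does not apply here, because the covering group need not have polynomial growth.

By Theorem~\ref{thm:lower}a, it is not enough for $k$ to be odd if we want polynomial time on minor-free classes. Small prime factors of $k$ may be the only obstacle.

\begin{problem}
Is there a function $f$ such that \rcover\ can be solved in polynomial time whenever $G$ is $K_t$-minor-free and all prime factors of $k$ exceed $f(t)$?
\end{problem}

\end{document}
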